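\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Eventual identities as the constants of a derivation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} David and Strachan determined the invertible vector fields
$\mathcal E$ on an $F$-manifold $(M,\circ,e)$ for which
$X*Y=X\circ Y\circ{\mathcal E}^{-1}$ is again an $F$-manifold
multiplication, and obtained a duality exchanging $e$ and $\mathcal E$. We
give a short, self-contained proof of their theorem. We show that the
$F$-manifold condition is the Leibniz rule for a map $\delta$ which is the
same for $\circ$ and for $*$. The theorem follows by applying $\delta$ to
the relation ${\mathcal E}\circ(X*Y)=X\circ Y$.

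\section{Introduction}

Dubrovin's almost duality \cite{dubrovin} replaces the multiplication
$\circ$ of a Frobenius manifold by $X\circ Y\circ E^{-1}$, on the open set
where the Euler field $E$ is invertible. No metric enters this formula, and
so it can be studied in the wider setting introduced by Hertling and Manin.

\begin{defn}\cite{HM} Let $\circ$ be a fibrewise bilinear, commutative and
associative multiplication on $TM$, with unit field $e$. One calls
$(M,\circ,e)$ an $F$-manifold when
\begin{equation}\label{fman}
L_{X\circ Y}(\circ)=X\circ L_{Y}(\circ)+Y\circ L_{X}(\circ),
\quad\forall X,Y\in{\mathcal X}(M).
\end{equation}
\end{defn}

\noindent Here ${\mathcal X}(M)$ is the space of smooth vector fields and
\begin{equation}\label{lie}
L_{Z}(\circ)(X,Y)=[Z,X\circ Y]-[Z,X]\circ Y-X\circ[Z,Y].
\end{equation}
If a vector field $\mathcal E$ has an inverse ${\mathcal E}^{-1}$ with
respect to $\circ$, then
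\begin{equation}\label{star}
X*Y:=X\circ Y\circ{\mathcal E}^{-1}
\end{equation}
is commutative and associative, with unit $\mathcal E$, but it need not
satisfy (\ref{fman}).

\begin{defn}\cite{manin} An eventual identity of an $F$-manifold
$(M,\circ,e)$ is an invertible vector field $\mathcal E$ such that
$(M,*,{\mathcal E})$, with $*$ given by (\ref{star}), is an $F$-manifold.
The latter is called the dual $F$-manifold.
\end{defn}

\noindent Manin asked for an independent description of these vector
fields. David and Strachan answered as follows (Theorem 3 of \cite{DS1}).

\begin{thm}\label{main} i) An invertible vector field $\mathcal E$ on an
$F$-manifold $(M,\circ,e)$ is an eventual identity exactly when
\begin{equation}\label{char}
L_{\mathcal E}(\circ)(X,Y)=[e,{\mathcal E}]\circ X\circ Y,
\quad\forall X,Y\in{\mathcal X}(M).
\end{equation}
ii) In that case $e$ is an eventual identity of $(M,*,{\mathcal E})$, and
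the corresponding dual is $(M,\circ,e)$. Thus
$$
(M,\circ,e,{\mathcal E})\mapsto(M,*,{\mathcal E},e)
$$
is a bijection, equal to its own inverse, of the class of $F$-manifolds
with eventual identities.
\end{thm}

\noindent The map in {\it ii)} is called an isomorphism in \cite{DS1}. We
have spelled out what this means, following the authors' later formulation
in \cite{DS2}.

The proof in \cite{DS1} expands $L_{Z*V}(*)(X,Y)$ in terms of $\circ$. The
resulting identity in four vector fields is reduced, by successive
specializations, to a condition on ${\mathcal E}^{-1}$, and a separate
lemma converts this into (\ref{char}). Cruz Morales, Liu and Sheng
\cite{CLS} extend the theorem to $F$-algebroids, and the proof they outline
is also a direct calculation. In the proof below $L_Z(*)$ is never expanded
in terms of $\circ$, and ${\mathcal E}^{-1}$ is never differentiated.
Instead we rewrite (\ref{fman}) and (\ref{char}) in terms of the algebra of
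multiplication operators, which does not change when $\circ$ is replaced by
$*$.

Several ingredients have appeared before. Arsie and Lorenzoni
(\cite{AL}, Section 2.2) use the fact that $\circ$ and $*$ have the same
multiplication operators when comparing the connections of a bi-flat
$F$-manifold. Bolsinov, Konyaev and Matveev \cite{BKM} take an algebra of
operator fields as the primary object and obtain a multiplication from a
choice of unit. Finding the coefficient in (\ref{char}) by evaluation at
$(e,e)$ is Remark 7 {\it i)} of \cite{DS1}, and the formula which recovers
$\circ$ from $*$ is (4.5) of \cite{manin}. A different reformulation of
(\ref{fman}), as closure of the ideal of the spectral cover under the
Poisson bracket, is due to Hertling, Manin and Teleman \cite{HMT}. Our
contribution is Lemma \ref{leibniz}, of which we know no earlier statement,
and the deduction of Theorem \ref{main} from it. No result from the
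literature is assumed in the proofs.

The paper is arranged as follows. Section \ref{mainsection} contains the
Lemma and the proof of Theorem \ref{main}. In Section \ref{consequences} we
read off the algebraic properties of eventual identities and look at the
semi-simple case.

\section{Multiplication operators and duality}\label{mainsection}

Let $\circ$ be a commutative, associative multiplication on $TM$ with unit
$e$. For the moment (\ref{fman}) is not assumed. Write $C_X(Y):=X\circ Y$,
let $\mathrm{End}$ be the algebra of $(1,1)$-tensor fields on $M$, and let
$$
{\mathcal C}:=\{C_X : X\in{\mathcal X}(M)\}\subset\mathrm{End}.
$$
Since $C_XC_Y=C_{X\circ Y}$ and $C_e=\mathrm{Id}$, this is a subalgebra,
and the quotient $\mathrm{End}/{\mathcal C}$ is a $\mathcal C$-module under
composition on the left. For a vector field $Z$, define
\begin{equation}\label{delta}
\delta_Z:{\mathcal C}\rightarrow\mathrm{End}/{\mathcal C},\qquad
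\delta_Z(A):=L_Z(A)\ \ \mathrm{mod}\ {\mathcal C},
\end{equation}
where $L_Z(A)(Y)=[Z,AY]-A[Z,Y]$ is the usual Lie derivative. For
$B\in{\mathcal C}$ we denote by $B\delta_Z$ the map
$A\mapsto B\,\delta_Z(A)$. These definitions involve $\circ$ only through
the subalgebra $\mathcal C$.

\begin{lem}\label{leibniz} i) $\delta_Z=0$ if and only if
$L_Z(\circ)(X,Y)=[e,Z]\circ X\circ Y$ for all $X,Y\in{\mathcal X}(M)$.

ii) $(M,\circ,e)$ is an $F$-manifold if and only if $\delta$ obeys the
Leibniz rule
\begin{equation}\label{der}
\delta_{X\circ Y}=C_X\delta_Y+C_Y\delta_X,
\quad\forall X,Y\in{\mathcal X}(M).
\end{equation}
\end{lem}

\begin{proof} By (\ref{lie}), $L_Z(C_V)=L_Z(\circ)(V,\cdot)+C_{[Z,V]}$ and
$L_Z(\circ)(e,e)=[e,Z]$. The first of these relations gives
\begin{equation}\label{class}
\delta_Z(C_V)=L_Z(\circ)(V,\cdot)\ \ \mathrm{mod}\ {\mathcal C}.
\end{equation}
Next, for any symmetric $TM$-valued bilinear form $S$,
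\begin{equation}\label{sym}
S(V,\cdot)\in{\mathcal C}\ \ \forall V
\quad\Longleftrightarrow\quad
S(V,W)=S(e,e)\circ V\circ W\ \ \forall V,W.
\end{equation}
Indeed, the left side gives
$S(V,W)=S(V,e)\circ W=S(e,V)\circ W=S(e,e)\circ V\circ W$, and the converse
is clear. Claim {\it i)} is (\ref{sym}) for $S=L_Z(\circ)$.

For {\it ii)}, fix $X,Y$ and take
$S:=L_{X\circ Y}(\circ)-X\circ L_Y(\circ)-Y\circ L_X(\circ)$.
Condition (\ref{fman}) says that $S=0$. By (\ref{class}), condition
(\ref{der}) says that $S(V,\cdot)\in{\mathcal C}$ for all $V$. So
(\ref{fman}) implies (\ref{der}). Conversely, assume (\ref{der}). Applied to
$e\circ e=e$ it gives $\delta_e=0$, whence $L_e(\circ)=0$ by {\it i)}.
Therefore
$$
S(e,e)=[e,X\circ Y]-X\circ[e,Y]-Y\circ[e,X]=L_e(\circ)(X,Y)=0,
$$
and $S=0$ by (\ref{sym}).
\end{proof}

{\bf Proof of Theorem \ref{main}.} The multiplication operators of $*$ are
$$
C^{*}_X=C_{{\mathcal E}^{-1}\circ X}=C_{\mathcal E}^{-1}C_X .
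$$
As $X$ varies they run through $\mathcal C$, so $\circ$ and $*$ define the
same $\delta$. Since $(M,\circ,e)$ is an $F$-manifold, we may apply
(\ref{der}) to both sides of ${\mathcal E}\circ(X*Y)=X\circ Y$:
$$
C_{\mathcal E}\,\delta_{X*Y}+C_{X*Y}\,\delta_{\mathcal E}
=C_X\delta_Y+C_Y\delta_X .
$$
After multiplication by $C_{\mathcal E}^{-1}$ this reads
\begin{equation}\label{key}
C^{*}_X\delta_Y+C^{*}_Y\delta_X-\delta_{X*Y}
=C^{*}_{X*Y}\,\delta_{\mathcal E}.
\end{equation}
By Lemma \ref{leibniz} {\it ii)} for $*$, the field $\mathcal E$ is an
eventual identity if and only if the left side vanishes for all $X,Y$. The
right side vanishes for all $X,Y$ if and only if $\delta_{\mathcal E}=0$
(take $X=Y={\mathcal E}$). By Lemma \ref{leibniz} {\it i)} for $\circ$,
this is (\ref{char}), and {\it i)} is proved.

For {\it ii)}, put ${\mathcal E}^2:={\mathcal E}\circ{\mathcal E}$. From
(\ref{star}),
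$$
e*{\mathcal E}^2={\mathcal E},\qquad X*Y*{\mathcal E}^2=X\circ Y .
$$
Thus $e$ is invertible for $*$, with inverse ${\mathcal E}^2$, and twisting
$*$ by $e$ gives back $\circ$. As $(M,\circ,e)$ is an $F$-manifold, $e$ is
by definition an eventual identity of $(M,*,{\mathcal E})$, and the dual is
$(M,\circ,e)$. \hfill$\Box$

\section{Consequences and examples}\label{consequences}

We have shown that the eventual identities are the invertible constants of
the derivation $\delta$. This accounts for the ways in which they can be
combined. Parts {\it i)} and {\it ii)} below are due to David and Strachan
(Lemma 4 and Proposition 5 of \cite{DS1}).

\begin{prop} Let $(M,\circ,e)$ be an $F$-manifold.

i) Products and inverses of eventual identities are eventual identities.

ii) If the Lie bracket of two eventual identities is invertible, it is an
eventual identity.

iii) $(M,\circ,e)$ and any of its duals have the same eventual identities.
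\end{prop}

\begin{proof} By (\ref{der}), the constants of $\delta$ are closed under
$\circ$. If $Z$ is an invertible constant, then
$0=\delta_{Z\circ Z^{-1}}=C_Z\delta_{Z^{-1}}$, so $Z^{-1}$ is a constant.
This gives {\it i)}. The condition $\delta_Z=0$ means
$L_Z({\mathcal C})\subset{\mathcal C}$, so {\it ii)} follows from
$L_{[Z,W]}=[L_Z,L_W]$. For {\it iii)}, both multiplications have the same
$\delta$. They also have the same invertible fields, because $C_Z$ is
invertible if and only if $C^{*}_Z=C_{\mathcal E}^{-1}C_Z$ is.
\end{proof}

\begin{rem}{\rm {\it i)} Suppose that $\circ$ is semi-simple, with canonical
coordinates $(u^1,\dots,u^n)$. Then $\mathcal C$ consists of the diagonal
matrices. For $A=\mathrm{diag}(a_1,\dots,a_n)$ and $Z=\sum_i Z^i\partial_i$,
the class $\delta_Z(A)$ is given by the off-diagonal entries
$$
L_Z(A)^i_j=(a_i-a_j)\,\partial_jZ^i,\qquad i\neq j .
$$
So $\delta_Z$ records the off-diagonal part of the Jacobian of $Z$, and
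(\ref{der}) is the ordinary product rule for $\partial_j(X^iY^i)$. The
equation $\delta_{\mathcal E}=0$ says that ${\mathcal E}^i$ depends only on
$u^i$, in agreement with \cite{DS1}.\\

{\it ii)} The argument of Section \ref{mainsection} is purely algebraic.
It applies without change to holomorphic $F$-manifolds, using local vector
fields. It also applies to any Lie algebra with a unital, commutative,
associative product satisfying (\ref{fman}): one takes for $\mathrm{End}$
all linear endomorphisms and sets $L_Z(A):=[\mathrm{ad}_Z,A]$. This includes
the $F$-algebroids with identity of \cite{CLS}.}
\end{rem}

\end{document}
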